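\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand\sue{\subseteq}
\newcommand\inv{^{-1}}
\newcommand\can{^{\delta}}
\newcommand\SO{^{\wedge}}
\newcommand\upset{\mathord{\uparrow}}
\newcommand\Upset{\mathord{\Uparrow}}
\newcommand\Up{\mathsf{Up}}
\newcommand\pt{\mathsf{pt}}
\newcommand\qtq[1]{\quad\text{#1}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{A short proof of the canonical extension theorem\\
for locally compact frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakl proved that a locally compact frame embeds into its canonical extension,
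that this extension is the completely distributive lattice of saturated subsets
of the spectrum, and that perfect homomorphisms extend functorially to complete
ones. We give a short proof of the whole theorem, existence and uniqueness
included, which starts from the definitions. It needs neither the theory of
polarities, nor the Hofmann--Mislove and Hofmann--Lawson theorems, nor the
calculus of $\sigma$- and $\pi$-extensions. In particular, the extension of a
perfect homomorphism turns out to be the preimage map of its right adjoint.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Canonical extensions go back to the work of J\'onsson and Tarski on Boolean
algebras with operators~\cite{JT}. They have since been constructed for
distributive lattices~\cite{GJ}, bounded lattices~\cite{GH} and proximity
lattices~\cite{vG}, among other structures. Jakl~\cite{Jakl} introduced them for
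frames, where they describe algebraically how the open sets of a sober space sit
among its saturated sets. His main theorem embeds every locally compact frame
into a completely distributive lattice, which is determined by two axioms and
depends functorially on perfect homomorphisms.

The original proof has three layers. Polarities provide existence and
uniqueness, topological duality provides complete distributivity, and a series
of inequalities between two extensions of monotone maps provides the functor.
Along the way one learns that the canonical extension consists of the
intersections of Scott-open filters, a lattice considered earlier by
Ern\'e~\cite{Erne}.

We take this lattice as the starting point and show that the three layers can
then be dispensed with. Its joins are intersections and its meets are given by
one equivalence, formula~\eqref{e:key} below. Most of the theorem is read off
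from these two facts. The rest consists of two classical separation arguments of
a few lines each, which we include. The largest saving concerns homomorphisms.
The extension of a perfect $h$ preserves meets because it is right adjoint to the
preimage map of $h$, and it preserves joins because it \emph{is} the preimage map
of the right adjoint of~$h$.

The proof occupies Sections~\ref{s:concrete}--\ref{s:maps} and quotes no result
other than Zorn's Lemma. The closest later treatments are those of Jakl and
Suarez~\cite{JS} and Suarez~\cite{Sua1,Sua2}, and Section~\ref{s:comparison}
says what we share with them. Section~\ref{s:choice}, which is not needed for the
proof, shows that the embedding cannot be obtained without some form of choice.

\section{Preliminaries}

We work in ZF and indicate every use of the Axiom of Choice (AC) or of Dependent
Choice (DC). Images and preimages are written $f[S]$ and $f\inv[S]$, and
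$\upset S$ is the upward closure of $S$. Directed sets are non-empty. Our
notation follows~\cite{Jakl}.

\subsection{Frames}

A \emph{frame} is a complete lattice in which binary meets distribute over all
joins. A \emph{frame homomorphism} $h\colon L\to M$ preserves all joins and
finite meets. Its \emph{right adjoint}
$h_*(b)=\bigvee\{a\mid h(a)\le b\}$ satisfies
\[ h(a)\le b \qtq{iff} a\le h_*(b). \]
We write $c\ll a$ if every directed set $D$ with $a\le\bigvee D$ has a member
above $c$. This implies $c\le a$. A frame is \emph{locally compact} if
$a=\bigvee\{c\mid c\ll a\}$ for all $a$.

\subsection{Filters and points}

A \emph{filter} of a frame $L$ is an upset which contains $1$ and is closed under
binary meets; $L$ itself counts as a filter. A filter $\kappa$ is
\emph{Scott-open} if it meets every directed set whose join lies in $\kappa$. The
set of Scott-open filters is denoted by $L\SO$. It is immediate that preimages
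under frame homomorphisms preserve Scott-open filters. A frame homomorphism
$h\colon L\to M$ is \emph{perfect} if, for every $\kappa\in L\SO$, the filter
$\upset h[\kappa]$ generated by $h[\kappa]$ is Scott-open. Identities and
composites of perfect homomorphisms are perfect.

A \emph{point} of $L$ is a filter $P$ which meets every set whose join lies in
$P$. Points are thus Scott-open. They form the \emph{spectrum} $\pt(L)$, whose
open sets are $\{P\mid a\in P\}$ for $a\in L$ and whose specialisation order is
inclusion. The upsets in this order are the \emph{saturated} sets. They form a
lattice $\Up(\pt(L))$ under inclusion.

\section{Abstract description}

The following is Definition~3.4 of~\cite{Jakl}, with density written in the
contrapositive.

\begin{definition}
A \emph{canonical extension} of a frame $L$ is a monotone map $e\colon L\to C$
into a complete lattice with the following properties.
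\begin{enumerate}[leftmargin=7em]
\item[(Dense)] Whenever $u\not\le v$ in $C$, there are $\kappa\in L\SO$ and
$a\in L$ such that $\bigwedge e[\kappa]\le u$, $v\le e(a)$ and
$\bigwedge e[\kappa]\not\le e(a)$.
\item[(Compact)] For $\kappa\in L\SO$ and $a\in L$, the inequality
$\bigwedge e[\kappa]\le e(a)$ implies $a\in\kappa$.
\end{enumerate}
\end{definition}

Given canonical extensions of $L$ and $M$, both denoted by $e$, a homomorphism
$h\colon L\to M$ has two candidate extensions:
\[
h^\sigma(u)=\bigvee\Bigl\{\bigwedge e[h[\kappa]] \Bigm|
   \kappa\in L\SO,\ \bigwedge e[\kappa]\le u\Bigr\},
\quad
h^\pi(u)=\bigwedge_{u\le e(a)} e(h(a)).
\]
The theorem we prove collects Proposition~3.6(5), Theorems~4.2 and~6.6, and
Corollaries~4.3, 4.4 and~6.7 of~\cite{Jakl}.

\begin{theorem}[Jakl]\label{t:main}
Let $L$ be a frame.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A canonical extension $e\colon L\to L\can$ exists and is unique up to a
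unique isomorphism commuting with $e$. It is meet-generated by $e[L]$, and it is
realised by the intersections of Scott-open filters or, equivalently, by the
Galois closed sets of the relation $a\in\kappa$.
\item \textup{(DC)} If $L$ is locally compact, then $e$ is an injective frame
homomorphism.
\item \textup{(AC)} There is an isomorphism $L\can\cong\Up(\pt(L))$ which sends
$e(a)$ to $\{P\mid a\in P\}$. In particular, $L\can$ is completely distributive.
\item For every perfect frame homomorphism $h\colon L\to M$, the maps $h^\sigma$
and $h^\pi$ coincide. Their common value $h\can\colon L\can\to M\can$ preserves
all joins and meets and satisfies $h\can\circ e=e\circ h$. The assignment
$h\mapsto h\can$ preserves identities and composition.
\end{enumerate}
Hence, under AC, $(\cdot)\can$ is a functor from locally compact frames with
perfect homomorphisms to completely distributive lattices with complete
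homomorphisms.
\end{theorem}

Part (3) is stated in~\cite{Jakl} for locally compact frames only. The principle
DC in part (2) is not an added hypothesis: it enters the original proof through a
quoted lemma, as we explain in Section~\ref{s:choice}.

\section{Concrete description, existence and uniqueness}\label{s:concrete}

Let $L\can$ be the set of all intersections of Scott-open filters of $L$, with
\[ F\le G \qtq{iff} F\supseteq G. \]
Its members are filters, and it is a complete lattice in which \emph{joins are
intersections}. For $a\in L$ put
\[ e(a)=\bigcap\{\kappa\in L\SO\mid a\in\kappa\}. \]
The map $e$ is monotone, and for $F\in L\can$ we have $F\le e(a)$ iff $a\in F$.
Therefore, for every $S\sue L$,
\begin{equation}\label{e:key}
F\le\bigwedge e[S] \qtq{iff} S\sue F. \tag{$\star$}
\end{equation}

\begin{proposition}\label{p:exists}
The map $e\colon L\to L\can$ is a canonical extension, and $G=\bigwedge e[G]$
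for every $G\in L\can$.
\end{proposition}
\begin{proof}
By \eqref{e:key}, the elements $G$ and $\bigwedge e[G]$ have the same lower
bounds, so they are equal. In particular $\bigwedge e[\kappa]=\kappa$, which
gives compactness. If $F\not\le G$, take $a\in G\setminus F$ and a Scott-open
filter $\kappa\supseteq F$ with $a\notin\kappa$. Then $\kappa\le F$, $G\le e(a)$
and $\kappa\not\le e(a)$, which gives density.
\end{proof}

\begin{proposition}\label{p:unique}
If $f\colon L\to C$ is a canonical extension, then
\[ t(u)=\{a\in L\mid u\le f(a)\} \]
defines the only isomorphism $t\colon C\to L\can$ with $t\circ f=e$.
\end{proposition}
\begin{proof}
Write $c_\kappa=\bigwedge f[\kappa]$. The map $t$ turns joins into intersections,
and $t(c_\kappa)=\kappa$ by compactness. If $u\not\le v$, density provides
$c_\kappa\le u$ and $a\in t(v)$ with $c_\kappa\not\le f(a)$. It follows that
$c_\kappa\not\le v$ and that $a\notin t(u)$. The first conclusion shows that the
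elements $c_\kappa$ join-generate $C$, so the image of $t$ is exactly $L\can$.
The second shows that $t$ reflects the order. Thus $t$ is an isomorphism.

For any isomorphism $s\colon C\to L\can$ we have $a\in s(u)$ iff $s(u)\le e(a)$,
whereas $a\in t(u)$ iff $s(u)\le s(f(a))$. Hence $s=t$ iff $s\circ f=e$.
\end{proof}

The Galois closed sets of the relation $a\in\kappa$ are by definition the sets
$K\sue L\SO$ with $K=\{\kappa\mid\bigcap K\sue\kappa\}$, ordered by inclusion.
The monotone maps $K\mapsto\bigcap K$ and $F\mapsto\{\kappa\mid F\sue\kappa\}$
between them and $L\can$ are mutually inverse. This completes part~(1).

\section{On injectivity}

\begin{lemma}[DC]\label{l:chain}
If $a\not\le b$ in a locally compact frame, then some Scott-open filter contains
$a$ but not $b$.
\end{lemma}
\begin{proof}
For every $x\not\le b$ there is $y\ll x$ with $y\not\le b$. So there is a
sequence $a=a_0\gg a_1\gg\cdots$ with no term below $b$. The filter
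$\bigcup_n\upset a_n$ contains $a$ but not $b$. It is Scott-open, because a
directed set with join above $a_n$ has a member above $a_{n+1}$.
\end{proof}

The lemma says that $e(a)=\upset a$. Consequently $e$ is injective, and it
preserves joins since $\upset\bigvee S=\bigcap_{a\in S}\upset a$. For finite $S$,
a filter contains $\bigwedge S$ iff it includes $S$, so
$e(\bigwedge S)=\bigwedge e[S]$ by \eqref{e:key}. This proves part~(2).

\section{Spectra and complete distributivity}

\begin{lemma}[AC]\label{l:zorn}
If $\kappa\in L\SO$ and $a\notin\kappa$, then some point $P\supseteq\kappa$
omits~$a$.
\end{lemma}
\begin{proof}
The set $L\setminus\kappa$ is closed under directed joins, so by Zorn's Lemma it
has a maximal element $p\ge a$. By maximality,
\[ P:=\{x\mid x\vee p\in\kappa\}=\{x\mid x\not\le p\}. \]
The first description, together with distributivity, shows that $P$ is a filter
including $\kappa$. The second shows that it is a point and omits $a$.
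\end{proof}

\begin{proposition}[AC]\label{p:spectrum}
The maps $\Phi(F)=\{P\in\pt(L)\mid F\sue P\}$ and $U\mapsto\bigcap U$ are
mutually inverse isomorphisms between $L\can$ and $\Up(\pt(L))$.
\end{proposition}
\begin{proof}
Both maps are monotone, and $\bigcap\Phi(F)=F$ by Lemma~\ref{l:zorn}. Clearly
$U\sue\Phi(\bigcap U)$. Conversely, let $P$ be a point with $\bigcap U\sue P$.
The element $\bigvee(L\setminus P)$ lies outside $P$, hence outside some
$Q\in U$. Then $Q$ is disjoint from $L\setminus P$, that is, $Q\sue P$. Since $U$
is an upset, $P\in U$.
\end{proof}

By \eqref{e:key} we have $\Phi(e(a))=\{P\mid a\in P\}$. Joins and meets of upsets
are unions and intersections, so $\Up(\pt(L))$ is completely distributive. This
proves part~(3).

\section{Extensions of homomorphisms}\label{s:maps}

Let $h\colon L\to M$ be a frame homomorphism. Taking preimages under $h$
preserves Scott-open filters and intersections, so it maps $M\can$ to $L\can$.
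Since $h^\pi(F)=\bigwedge e[h[F]]$, formula \eqref{e:key} gives, for $F\in L\can$
and $G\in M\can$,
\begin{equation}\label{e:adj}
G\le h^\pi(F) \qtq{iff} h[F]\sue G \qtq{iff} h\inv[G]\le F. \tag{$\star\star$}
\end{equation}
Thus $h^\pi$ is the right adjoint of $h\inv[\,\cdot\,]$. It therefore preserves
all meets and, because preimage maps compose, $h\mapsto h^\pi$ preserves
identities and composition. For $F=e(a)$, the last condition in \eqref{e:adj}
says that $h(a)\in G$, that is, $G\le e(h(a))$. Hence $h^\pi\circ e=e\circ h$.

The next proposition completes part~(4), and with it the proof of
Theorem~\ref{t:main}.

\begin{proposition}\label{p:perfect}
If $h$ is perfect, then $h^\pi(F)=(h_*)\inv[F]$ for all $F\in L\can$.
Consequently $h^\pi$ preserves all joins and equals $h^\sigma$.
\end{proposition}
\begin{proof}
For every upset $F\sue L$, adjointness gives
\[
(h_*)\inv[F]=\{b\mid a\le h_*(b)\text{ for some }a\in F\}=\upset h[F].
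\]
So $h$ is perfect precisely when taking preimages under $h_*$ preserves
Scott-open filters. As it also preserves intersections, it maps $L\can$ to
$M\can$ and preserves joins. In particular $\upset h[F]\in M\can$ for
$F\in L\can$, and by \eqref{e:adj} this element has the same lower bounds as
$h^\pi(F)$. Hence the two are equal. Finally, $F$ is the join of the Scott-open
filters $\kappa\le F$, so
$h^\pi(F)=\bigvee_{\kappa\le F}\bigwedge e[h[\kappa]]=h^\sigma(F)$.
\end{proof}

\section{Comparison with earlier proofs}\label{s:comparison}

\subsection{The lattice}

The lattice of intersections of Scott-open filters is due to Ern\'e~\cite{Erne},
and Jakl identified it with the canonical extension
\cite[Corollary~4.4]{Jakl}. In \cite{Jakl}, and in the more general settings of
\cite{JS} and \cite{Sua1}, existence is derived from the existence and uniqueness
theorem for polarities. In \cite{Jakl,JS} the preservation properties of $e$ are
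then deduced from the abstract characterisation. Here \eqref{e:key} and the
equation $e(a)=\upset a$ do this work. The map $t$ of
Proposition~\ref{p:unique} is the map $u\mapsto F_u$ of~\cite{Jakl}, and
Suarez~\cite{Sua1} uses it in the same way to represent Raney extensions by
filters.

\subsection{The spectrum}

Neither separation lemma is new. Lemma~\ref{l:chain} is the usual construction of
open filters (cf.\ \cite[Proposition~I-3.3]{GHK}), in a form which needs no
interpolation. Lemma~\ref{l:zorn} is the classical prime separation argument that
also underlies Keimel and Paseka's proof of the Hofmann--Mislove
Theorem~\cite{KP}. Banaschewski and Ern\'e~\cite{BE} derive its statement from the
Prime Ideal Theorem.

The route in \cite{Jakl} realises $L$ as the topology of a sober space, checks
both axioms for its saturated sets using the Hofmann--Mislove Theorem, and then
appeals to uniqueness. The same check appears in~\cite{Sua1}.
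Proposition~\ref{p:spectrum} keeps only the maximal element from this route.
Spatiality, sobriety and compact subsets play no role, which is why the
proposition holds for all frames. Its last step is the familiar fact that points
are completely prime in the lattice of filters (cf.\ \cite[Section~3]{Sua2}).

\subsection{The homomorphisms}

In \cite{Jakl}, preservation of joins is obtained by extending both $h$ and $h_*$
and proving that the extensions are still adjoint. As $h_*$ need not be a
homomorphism, this requires a theory of extensions of monotone maps and their
composites (Lemmas~6.2 and~6.4 and Proposition~6.5 there). A further argument
deals with meets.

The description \eqref{e:adj} is an instance of Suarez's lifting of frame
homomorphisms to Raney extensions (\cite{Sua1}; see also \cite[Section~2]{Sua2}),
which yields maps preserving all meets and finite joins. Arbitrary joins are
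supplied by the formula $h\can=(h_*)\inv[\,\cdot\,]$, which makes it unnecessary
to extend $h_*$ at all. The identity behind this formula is elementary, but we
know of no earlier use of it for this theorem.

\section{On the use of choice}\label{s:choice}

The proof of injectivity in \cite[Proposition~3.6(5)]{Jakl} quotes the following
fact: if $c\ll a$ in a locally compact frame, then $a\in\kappa\sue\upset c$ for
some Scott-open filter $\kappa$. Its standard proof
\cite[Proposition~I-3.3]{GHK} chooses a sequence by DC. The fact implies
Lemma~\ref{l:chain} at once, by taking $c\ll a$ with $c\not\le b$, so our
argument assumes no more than the original one. We now show that some choice is
unavoidable. The frame used for this comes from the well-known construction of a
lattice from an idempotent relation~\cite{Raney,Vickers}.

\begin{proposition}\label{p:choice}
Suppose that $e\colon L\to L\can$ is injective for every locally compact frame
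$L$. Then every sequence $(X_n)$ of non-empty sets admits a sequence of non-empty
finite subsets $Y_n\sue X_n$.
\end{proposition}
\begin{proof}
List the rationals in $(0,1)$ without repetition as $q_0,q_1,\dots$. Let
$B=\bigcup_{k\ge 0}\prod_{i<k}X_i$, and give a sequence $t\in B$ of length $k$
the \emph{height} $|t|=q_k$. Every sequence has an extension whose height lies in
any prescribed non-empty open subinterval of $(0,1)$. Write $s\prec t$ if
$|s|<|t|$ and $s,t$ have a common initial segment $w$ with $|s|\le|w|\le|t|$.
Call such a $w$ a witness.

The relation $\prec$ is transitive, since the shorter of two witnesses for
$s\prec t$ and $t\prec u$ is a witness for $s\prec u$. It also interpolates. If
$w$ is a witness for $s\prec t$, then $s\prec u\prec t$ for every extension $u$
of $s$ with $|s|<|u|<|w|$ and for every extension $u$ of $t$ with $|w|<|u|<|t|$,
and at least one of these exists.

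The operator $\Upset U=\{t\mid s\prec t\text{ for some }s\in U\}$ on subsets of
$B$ is therefore idempotent, and it preserves unions. Its fixpoints form a frame
$L$, with unions as joins and $U\wedge V=\Upset(U\cap V)$. This frame is locally
compact, as $\Upset\{s\}\ll U$ whenever $s\in U\in L$.

For real $r\ge0$ the set $U_r=\{t\mid |t|>r\}$ belongs to $L$, because
$s\prec t$ whenever $s$ extends $t$ and $|s|<|t|$. We have $U_0=B$ and
$U_1=\emptyset$. By injectivity, some Scott-open filter $\kappa$ omits
$\emptyset$. Since $U_r=\bigcup_{r'>r}U_{r'}$, there is a least $r$ with
$U_r\notin\kappa$, and $0<r\le1$. Fix $\kappa$ and this $r$.

Given $n$, let $q$ be the largest of $0,q_0,\dots,q_n$ which is less than $r$,
and let $A=\{t\mid q<|t|<r\}$. Every $t\in A$ has a coordinate $t_n$. If
$s\prec t$ with $s,t\in A$, then the witness lies in $A$, so $s_n=t_n$. For
$Y\sue X_n$ put
\[ V(Y)=U_r\cup\Upset\{t\in A\mid t_n\in Y\}. \]
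Then $V$ preserves directed unions, $V(\emptyset)=U_r\notin\kappa$ and
$V(X_n)=U_q\in\kappa$. Moreover $V(Y)\wedge V(Z)\sue V(Y\cap Z)$. Indeed, if
$s\prec t\notin U_r$ and $s\in V(Y)\cap V(Z)$, then $s\in A$ and
$s_n\in Y\cap Z$. Thus $\{Y\mid V(Y)\in\kappa\}$ is a filter of subsets of $X_n$
which omits $\emptyset$ and contains a finite set. Let $Y_n$ be its least member.
\end{proof}

For sets of reals, taking the minimum of each $Y_n$ gives a choice function.
Countable choice for sets of reals fails in the basic Cohen model
\cite[Chapter~5]{Jech}. So, if ZF is consistent, it does not prove
Theorem~\ref{t:main}(2).

\section{Final remarks}

Perfectness was used only in Proposition~\ref{p:perfect}, and under AC it can be
dropped from Theorem~\ref{t:main}(4). Indeed, taking $G$ to be a point in
\eqref{e:adj} shows that $\Phi(h^\pi(F))$ is the preimage of $\Phi(F)$ under
$P\mapsto h\inv[P]$, and preimages preserve unions. With AC, therefore, every
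frame homomorphism extends to a complete one, and every $L\can$ is a frame and a
coframe. Both matters are raised in \cite[Section~9]{Jakl}. The coframe law for
all frames is proved in~\cite{JS}. Our argument does not decide whether the frame
law, or the complete extension of arbitrary homomorphisms, can be obtained
without choice.

\end{document}
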